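\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Minimum Output Entropy and Classical Capacity\\ of Fermionic Attenuators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the output entropy of any product of fermionic thermal attenuators is minimized, among all even input states, by a number state. We also prove that the classical capacity of such a channel is that of a product of classical binary channels. This is the fermionic counterpart of the Gaussian optimizer theorem for phase-insensitive bosonic channels. For the fermionic product channels introduced by Bravyi, we obtain the classical capacity in all cases, and the conjectured minimum output entropy on even states when the coefficients are equal in pairs. The proof perturbs a minimizer by products of two odd generators of a Heisenberg superalgebra. In the limit of many modes, the second variation is controlled by a positive definite quadratic form in the modular spectral measure.
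\end{abstract}

\noindent{\it Keywords:} fermionic Gaussian channels; minimum output entropy; classical capacity; Heisenberg superalgebra; Clifford algebras; modular theory

\smallskip
\noindent{\it Mathematics Subject Classification:} 81P45; 94A17; 46L60; 15A66

\tableofcontents

\section{Introduction}

\subsection{Motivations}

The basic model of noise for a quantum field is the attenuator: each mode is mixed with a thermal environment, which is then discarded. To compute the classical capacity of this channel, one has to find the inputs of least output entropy, allowing entanglement between arbitrarily many modes. For bosons, the long-standing conjecture that Gaussian inputs are optimal was proved by Giovannetti, Garc\'ia-Patr\'on, Cerf and Holevo \cite{GGCH,GHG}. The bosonic theory has recently gone much further, with the entropy photon-number inequality \cite{EPNI}, the transfer of inequalities from qubits to bosons \cite{BM}, and the treatment of multimode Gaussian channels \cite{GA}.

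\medskip

The same question for fermions was raised by Bravyi in 2005 \cite{Bravyi}. He considered the channels which damp each Majorana operator by a given coefficient. He computed their minimum output entropy over Gaussian inputs, and conjectured on numerical evidence that no other input does better. Degradability and quantum capacity have since been studied for fermionic Gaussian channels \cite{GG}. To our knowledge, the minimum output entropy and the classical capacity have remained undetermined, even when all the coefficients are equal to one number $b\in(0,1)$. In that case, the known entropy decay for the Fermi oscillator semigroup \cite{CL,CM} shows that the output entropy of $n$ modes lies at most $nb^2\log2$ below its maximum. The conjectured deficit is of order $nb^4$ for small $b$.

\medskip

From another direction, Bieliavsky, de Goursac and Tuynman \cite{BGT} treat the odd coordinates of a phase space as translation directions of a Heisenberg supergroup, on the same footing as the even ones. Weyl quantization of these coordinates produces the Clifford algebra. Left and right multiplication by a generator then become first order operators on symbols, exactly as for bosons. Our proof involves the same multiplication operators, taken directly on the Clifford algebra. A fermionic attenuator transforms these operators linearly among themselves, so the effect on the output of multiplying the input by a generator can be read off from the output alone.

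There is however an obstacle. The parameters of odd translations are nilpotent, and a single odd generator cannot move an even state. A product of two odd generators can. We show that, for a noisy state of many modes, two generators chosen at random act independently of each other. The one-body expression which one would like to obtain from a single generator then appears squared in the second variation of the entropy, and it has to vanish at a minimizer.

\subsection{What is done in this paper}

\noindent In section 2 we define the attenuators and compute the action of the Heisenberg superalgebra on them. These relations can also be extracted from the Grassmann integral formalism of \cite{Lagr}. We then fix the notation from modular theory.

\vspace{2mm}

\noindent In section 3 we prove that the modular orbits of two typical modes of a noisy state almost anticommute, and we deduce a Wick rule. Gaining independence by averaging over the noise level is an idea borrowed from the pinning lemma of classical inference \cite{Montanari}. We implement it with a variational formula of Pusz--Woronowicz type \cite{PW}.

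\vspace{2mm}

\noindent In section 4 we prove the main result, Theorem \ref{thm-main}. Let $\Phi$ be a product of attenuators, the $j$-th of which sends the empty and the occupied mode to modes of mean occupation $\alpha_j$ and $\beta_j$. Then every even state $\rho$, with mean occupations $x_j$, satisfies
\[
S(\Phi\rho)\ \ge\ \sum_j\big((1-x_j)h(\alpha_j)+x_jh(\beta_j)\big),
\]
where $S$ is the von Neumann entropy and $h$ the binary entropy. Number states give equality.

\vspace{2mm}

\noindent In section 5 we deduce the classical capacity of all attenuators and of all of Bravyi's channels. On even states, his formula for the minimum output entropy is proved exactly when the coefficients are equal in pairs. For other coefficients we prove it only up to half a bit, independently of the number of modes. We end with an application to reduced density matrices of fermions.

\section{Notions of fermionic analysis}

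We describe the algebra of observables in subsection \ref{subsec-alg} and the channels in \ref{subsec-att}. Subsection \ref{subsec-mod} collects the formulas which depend on the choice of a state. All the algebras in this paper are finite dimensional, and logarithms are natural.

\subsection{The deformed algebra of the odd superspace}
\label{subsec-alg}

Let $\A_n$ be the $*$-algebra generated by $n$ \emph{modes} $a_1,\dots,a_n$, with $\{a_i,a_j\}=0$ and $\{a_i,a_j^*\}=\delta_{ij}$. It is the algebra of all operators on Fock space. The \emph{number states} are the joint eigenstates of the operators $N_j=a_j^*a_j$. The \emph{Majorana operators} of the mode $j$ are $a_j+a_j^*$ and $i(a_j^*-a_j)$. These $2n$ operators are anticommuting selfadjoint unitaries. Thus $\A_n$ is the $\mathbb Z_2$-graded Clifford algebra obtained in \cite[\S3.6]{BGT} by deforming the functions on $\R^{0|2n}$.

A \emph{state} is a density matrix $\rho$, with entropy $S(\rho)=-\Tr\rho\log\rho$. It is \emph{even} if it is an even element of $\A_n$, that is, a mixture of pure states of definite parity. Tensor products are graded, so that $\A_n^{\otimes k}=\A_{kn}$. For even $\rho$, the state $\rho^{\otimes k}$ is well defined and has entropy $kS(\rho)$. We write $h(y)=-y\log y-(1-y)\log(1-y)$.

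For an odd element $a$ and a homogeneous element $Y$, we put
\[
L_aY=aY,\qquad R_aY=(-1)^{|Y|}Ya .
\]
When $a$ is a generator, $L_a+R_a$ acts on symbols as multiplication by an odd coordinate and $L_a-R_a$ as an odd derivative. These operators span the odd part of a Heisenberg superalgebra.

\subsection{Attenuators}
\label{subsec-att}

\begin{definition}
Let $0\le\alpha\le\beta\le1$ and $\eta=\beta-\alpha$. The one-mode attenuator with parameters $(\alpha,\beta)$ is the linear map given by
\begin{align*}
\Phi(1-N)&=(1-\alpha)(1-N)+\alpha N,&\Phi(a)&=\sqrt\eta\,a,\\
\Phi(N)&=(1-\beta)(1-N)+\beta N,&\Phi(a^*)&=\sqrt\eta\,a^*.
\end{align*}
An \emph{attenuator} on $\A_n$ is a graded tensor product of such maps, with parameters $(\alpha_j,\beta_j)$. This means that $\Phi(Y_1\cdots Y_n)=\Phi_1(Y_1)\cdots\Phi_n(Y_n)$ when $Y_j$ belongs to the algebra generated by $a_j$ and $a_j^*$.
\end{definition}

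This is the channel obtained by replacing $a_j$ with $\sqrt{\eta_j}\,a_j+\sqrt{1-\eta_j}\,e_j$, where the $e_j$ are independent environment modes of mean occupation $\nu_j$, and $\alpha_j=(1-\eta_j)\nu_j$. In particular it is completely positive and trace preserving.

\begin{lemma}
\label{lem-inter}
For each mode $a$ of an attenuator $\Phi$, with parameters $(\alpha,\beta)$, one has
\begin{align*}
\sqrt\eta\,\Phi L_a&=\big((1-\alpha)L_a-\alpha R_a\big)\Phi,&
\sqrt\eta\,\Phi R_a&=\big(\beta R_a-(1-\beta)L_a\big)\Phi,\\
\sqrt\eta\,\Phi L_{a^*}&=\big(\beta L_{a^*}-(1-\beta)R_{a^*}\big)\Phi,&
\sqrt\eta\,\Phi R_{a^*}&=\big((1-\alpha)R_{a^*}-\alpha L_{a^*}\big)\Phi.
\end{align*}
\end{lemma}

\begin{proof}
If $Y$ involves only this mode and $Y'$ only the others, then $L_a(YY')=(L_aY)Y'$ and $R_a(YY')=(R_aY)Y'$. So it suffices to consider one mode. On the basis $(1-N,N,a,a^*)$, both sides of the first identity take the values $(0,\eta a,0,\sqrt\eta\,\Phi(1-N))$. Both sides of the second take the values $(\eta a,0,0,-\sqrt\eta\,\Phi(N))$. The second line follows by exchanging $a$ with $a^*$ and $(\alpha,\beta)$ with $(1-\beta,1-\alpha)$.
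\end{proof}

\begin{corollary}
\label{cor-hop}
Let $p\ne q$ be two modes with the same parameters $\alpha<\beta$, and let $X_{pq}=a_p^*a_q$. For $\rho$ even and $\sigma=\Phi\rho$, one has $\Phi[X_{pq},\rho]=[X_{pq},\sigma]$ and $\Phi\{X_{pq},\rho\}=H_{pq}$, where
\begin{equation}
\eta H_{pq}=\big(\beta(1-\alpha)+\alpha(1-\beta)\big)\{X_{pq},\sigma\}-2\alpha\beta\,a_p^*\sigma a_q+2(1-\alpha)(1-\beta)\,a_q\sigma a_p^*.
\label{eq-H}
\end{equation}
\end{corollary}

\begin{proof}
Write $X_{pq}\rho=L_{a_p^*}L_{a_q}\rho$ and $\rho X_{pq}=R_{a_p^*}R_{a_q}\rho$, and apply Lemma \ref{lem-inter} twice. The mixed terms are $L_{a_p^*}R_{a_q}\sigma=a_p^*\sigma a_q$ and $R_{a_p^*}L_{a_q}\sigma=-a_q\sigma a_p^*$.
\end{proof}

For $\tau\ge0$, let $T_\tau$ be the attenuator with parameters $\frac12(1\mp e^{-2\tau})$ on every mode. It multiplies a product of $r$ distinct Majorana operators by $e^{-r\tau}$. On even elements, it is therefore the composition, over all Majorana operators $c$, of the commuting maps
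\begin{equation}
Y\mapsto\tfrac12(1+e^{-\tau})Y+\tfrac12(1-e^{-\tau})\,cYc .
\label{eq-flip}
\end{equation}
Consequently, if $\sigma_0$ is even, $\sigma_\tau=T_\tau\sigma_0$ satisfies
\begin{equation}
\partial_\tau\sigma_\tau=\tfrac12\sum_c(c\sigma_\tau c-\sigma_\tau).
\label{eq-heat}
\end{equation}
If $\Phi$ is an attenuator, so is $T_\tau\Phi$, with parameters
\begin{equation}
\alpha_j(\tau)=\tfrac12+e^{-2\tau}(\alpha_j-\tfrac12),\qquad\beta_j(\tau)=\tfrac12+e^{-2\tau}(\beta_j-\tfrac12).
\label{eq-param}
\end{equation}

\subsection{Modular frequencies}
\label{subsec-mod}

Let $\sigma$ be a faithful even state. We write
\[
K=-\log\sigma,\qquad\av Y=\Tr\sigma Y,\qquad\|Y\|_\sigma^2=\av{Y^*Y},\qquad Y(t)=e^{itK}Ye^{-itK}.
\]
Every $Y$ is a finite sum of components $Y_\omega$ with $[K,Y_\omega]=\omega Y_\omega$. They are orthogonal for $\|\cdot\|_\sigma$ and satisfy $\sigma Y_\omega=e^{-\omega}Y_\omega\sigma$. Put $m_Y=\sum_\omega\|Y_\omega\|_\sigma^2\,\delta_\omega$ and $Y^f=\sum_\omega f(\omega)Y_\omega$. Then $\|Y^f\|_\sigma=\|f\|_{L^2(m_Y)}$, and
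\begin{equation}
\av{Y^*Y(t)}=\int e^{it\omega}\dd m_Y,\qquad
\av{Y(t)Y^*}=\int e^{it\omega}e^{-\omega}\dd m_Y,\qquad
\av{Y^fU}=\av{UY^{fe^{-\omega}}}
\label{eq-kms}
\end{equation}
for every operator $U$. If $f\in C_c^\infty(\R)$ is written as $f(\omega)=\int\check f(t)e^{it\omega}\dd t$, then $Y^f=\int\check f(t)Y(t)\dd t$.

In an eigenbasis of $\sigma$, with eigenvalues $s_i$, the Bogoliubov--Kubo--Mori form is
\[
\Gamma_\sigma(H)=\sum_{i,j}|H_{ij}|^2\Big(\int_0^1s_i^rs_j^{1-r}\dd r\Big)^{-1}.
\]
It is minus the Hessian of the entropy: for $H$ selfadjoint and traceless,
\begin{equation}
S(\sigma+H)=S(\sigma)+\Tr KH-\tfrac12\Gamma_\sigma(H)+O(\|H\|^3).
\label{eq-taylor}
\end{equation}
The following relations are immediate from the definition, for arbitrary $H,Z,X$ and selfadjoint $H_1,H_2$:
\begin{gather}
\Gamma_\sigma(H_1+iH_2)=\Gamma_\sigma(H_1)+\Gamma_\sigma(H_2),\qquad
\Gamma_\sigma\big(H-(\Tr H)\sigma\big)=\Gamma_\sigma(H)-|\Tr H|^2,\label{eq-center}\\
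\Gamma_\sigma(H)\ge2\operatorname{Re}\Tr(Z^*H)-\int_0^1\av{Z^*\sigma^rZ\sigma^{-r}}\dd r,\label{eq-dual}\\
\Gamma_\sigma([X,\sigma])=\av{X^*[K,X]}-\av{[K,X]X^*}.\label{eq-comm}
\end{gather}

\section{Factorization of noisy states}

Nothing in this section depends on a minimization problem. In subsection \ref{subsec-noise} we show that the noise $T_\tau$ makes any even state regular, and that for most values of $\tau$ it decouples typical pairs of modes. In \ref{subsec-wick} we describe the four-point functions of such a pair by a single measure on $\R^2$.

\subsection{Effect of the noise}
\label{subsec-noise}

\begin{definition}
A faithful even state $\sigma$ is \emph{$C$-regular} if $c\sigma c\le C\sigma$ for every Majorana operator $c$.
\end{definition}

\begin{lemma}
\label{lem-reg}
If $\sigma_0$ is an even state and $\tau>0$, then $T_\tau\sigma_0$ is $\coth(\tau/2)$-regular. If $\sigma$ is $C$-regular and $Y$ is a Majorana operator, a mode $a_j$ or an adjoint $a_j^*$, then for all $W$ and $t$,
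\[
\|[K,Y]\|\le\log C,\qquad\|WY(t)\|_\sigma\le\sqrt C\,\|W\|_\sigma,\qquad\int(e^\omega+e^{-\omega})\dd m_c\le C+1 ,
\]
the last inequality holding for every Majorana operator $c$.
\end{lemma}

\begin{proof}
By \eqref{eq-flip}, $T_\tau\sigma_0$ dominates a positive multiple of $\sum_Ic_I\sigma_0c_I^*$, where $c_I$ runs over the Majorana monomials. This sum is a multiple of the identity, so $T_\tau\sigma_0$ is faithful. Conjugation by $c$ exchanges the two weights in \eqref{eq-flip}, which gives the regularity.

If $\sigma$ is $C$-regular, then $C^{-1}\sigma\le c\sigma c\le C\sigma$. The logarithm is operator monotone, so $\|K-cKc\|\le\log C$. This gives the first bound, since $a_j=\frac12(c+id)$ for the two Majorana operators $c,d$ of the mode. The identity $a_j\sigma a_j^*+a_j^*\sigma a_j=\frac12(c\sigma c+d\sigma d)$ shows that $Y(t)\sigma Y(t)^*\le C\sigma$ in all cases, which is the second bound. Finally $\int e^{-\omega}\dd m_c=\av{cc^*}=1$ and $\int e^\omega\dd m_c=\Tr\sigma^2(c\sigma c)^{-1}\le C$.
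\end{proof}

For $\lambda>0$, let $f_\lambda(\omega)=(1+\lambda e^{-\omega})^{-1}$. The next bound does not depend on the number of modes.

\begin{lemma}
\label{lem-pin}
Let $\sigma_0$ be an even state, $\sigma_\tau=T_\tau\sigma_0$, and let $c$ be a Majorana operator. With $c^{f_\lambda}$ computed in the state $\sigma_\tau$, and $d$ running over the other Majorana operators,
\[
\int_0^\infty\sum_{d\ne c}\big\|\{c^{f_\lambda},d\}\big\|_{\sigma_\tau}^2\dd\tau\le2 .
\]
\end{lemma}

\begin{proof}
Consider the expression, linear in $\sigma$,
\[
F_\sigma(Y)=\Tr\sigma\big(cY+Y^*c-Y^*Y-\lambda YY^*\big).
\]
For faithful $\sigma$, decompose $Y$ into its components $Y_\omega$ and complete the square. One finds that $F_\sigma$ has its maximum at $Y_0=c^{f_\lambda}$, that this maximum is $Q(\sigma)=\int f_\lambda\dd m_c\in[0,1]$, and that
\[
F_\sigma(Y)\le Q(\sigma)-\|Y-Y_0\|_\sigma^2 .
\]
For $d\ne c$ one has $F_{d\sigma d}(Y)=F_\sigma(-dYd)$, while $F_{c\sigma c}(Y)=F_\sigma(cYc)$. The maximum is nondegenerate, so $Q(\sigma_\tau)$ is differentiable, with derivative $F_{\partial_\tau\sigma_\tau}(Y_0)$. By \eqref{eq-heat},
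\[
\partial_\tau Q(\sigma_\tau)\le-\tfrac12\sum_{d\ne c}\|Y_0+dY_0d\|_{\sigma_\tau}^2=-\tfrac12\sum_{d\ne c}\|\{Y_0,d\}\|_{\sigma_\tau}^2 .
\]
It remains to integrate over $\tau$.
\end{proof}

We now consider sequences of states $\sigma_k$, indexed by $k$ in an infinite subset of $\mathbb N$. The state $\sigma_k$ is defined on an algebra with $k$ distinguished modes $a_1,\dots,a_k$, and possibly other modes. We denote by $\E$ the operation $k^{-2}\sum_{p\ne q}$, where $p,q$ run over the distinguished modes. All expectations and modular orbits refer to $\sigma_k$.

\begin{definition}
Such a sequence is \emph{clustering} if the $\sigma_k$ are $C$-regular for a common constant $C$ and, for every $t\in\R$,
\[
\E\sum_{c,d}\|\{c(t),d\}\|_{\sigma_k}^2\longrightarrow0,
\]
where $c$ and $d$ run over the Majorana operators of the modes $p$ and $q$ respectively.
\end{definition}

\begin{corollary}
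\label{cor-cluster}
Every sequence of even states $\sigma_{k,0}$ has a subsequence along which $(T_\tau\sigma_{k,0})_k$ is clustering for almost every $\tau>0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-pin}, the integral over $\tau$ of $\E\sum_{c,d}\|\{c^{f_\lambda},d\}\|^2_{T_\tau\sigma_{k,0}}$ is at most $4/k$. Along a subsequence, this quantity thus tends to zero for almost every $\tau$ and all rational $\lambda>0$. Fix such a $\tau$, and let $C=\coth(\tau/2)$.

The closed linear span of the functions $(1+\lambda x)^{-1}$ in $C_0([0,\infty))$ is an algebra, by partial fractions. By the Stone--Weierstrass theorem it is the whole space. So every continuous function of $\omega$ with compact support is a uniform limit of combinations of the $f_\lambda$ with rational $\lambda$. Since $\int\omega^2\dd m_c\le(\log C)^2$, the function $e^{it\omega}$ can be approximated by such combinations in $L^2(m_c)$, uniformly in $k$ and $c$. One concludes with the inequality $\|\{c^f,d\}\|_\sigma\le(1+\sqrt C)\|f\|_{L^2(m_c)}$, which follows from Lemma \ref{lem-reg}.
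\end{proof}

\subsection{A Wick rule}
\label{subsec-wick}

To frequencies $\omega,\omega'$ we associate the occupation numbers
\[
y=(1+e^{\omega})^{-1},\qquad y'=(1+e^{\omega'})^{-1}.
\]
Let $m_k=k^{-1}\sum_p(1+e^{-\omega})m_{a_p^*}$. By \eqref{eq-kms}, this is a probability measure with Fourier transform $k^{-1}\sum_p\av{\{a_p,a_p^*(t)\}}$, and
\begin{equation}
\frac1k\sum_p\av{N_p}=\int y\dd m_k,\qquad
\frac1k\sum_p\big(\av{a_p[K,a_p^*]}+\av{a_p^*[K,a_p]}\big)=\int\omega(1-2y)\dd m_k .
\label{eq-moments}
\end{equation}
The measure $e^{-\omega}m_{a_p^*}$ is the reflection of $m_{a_p}$. Moreover $2(m_{a_p}+m_{a_p^*})=m_c+m_d$, where $c,d$ are the Majorana operators of the mode $p$. For a $C$-regular state, Lemma \ref{lem-reg} therefore gives
\begin{equation}
\int e^{|\omega|}\dd m_k\le C+1 .
\label{eq-expmom}
\end{equation}

\begin{proposition}[Wick rule]
\label{prop-wick}
Let $(\sigma_k)$ be clustering. After passing to a subsequence, the measures $m_k$ converge weakly to a probability measure $m$, and there is a probability measure $M$ on $\R^2$, with both marginals equal to $m$, which has the following properties.
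\begin{enumerate}
\item Let $W$ be the product, in any order, of $a_p^*(s)$, $a_p(s')$, $a_q^*(t)$ and $a_q(t')$. Then
\[
\E\av W\longrightarrow\pm\int e^{i(s-s')\omega+i(t-t')\omega'}\,\theta\,\theta'\dd M .
\]
Here $\theta=y$ if $a_p^*(s)$ stands to the left of $a_p(s')$, and $\theta=1-y$ otherwise. The factor $\theta'$ is defined in the same way for $q$, with $y'$. The sign is that of the shuffle which brings the two factors of the mode $p$ to the left of those of the mode $q$.
\item For every $g\in L^2(m)$,
\[
\int\overline{g(\omega)}\,g(\omega')\dd M\ \ge\ \Big|\int g\dd m\Big|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Exchange of factors.} Let $A\in\{a_p,a_p^*\}$ and $B\in\{a_q,a_q^*\}$. The norm $\|\cdot\|_\sigma$ is invariant under the modular flow, so $\E\|\{A(s),B(t)\}\|_\sigma^2\to0$. If $U$ and $V$ are products of evolved creation or annihilation operators, with two factors in all, Lemma \ref{lem-reg} gives
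\[
|\av{U\{A(s),B(t)\}V}|\le C\,\|\{A(s),B(t)\}\|_\sigma .
\]
In a word of length four, two adjacent factors belonging to the modes $p$ and $q$ can therefore be exchanged. The averaged expectation changes sign, up to an error $o(1)$.

\smallskip
\emph{Stationarity.} Put
\[
Z^0(s,s')=\frac1k\sum_pa_p(s)a_p^*(s'),\qquad Z^1(s,s')=\frac1k\sum_pa_p^*(s')a_p(s).
\]
These are contractions, and $Z^u(s,s')^*=Z^u(s',s)$. Let $Y$ be one of them. The terms with $p=q$ contribute $O(1/k)$ to a product of two such averages. Four exchanges thus give $\av{Y^*Y(r)}-\av{Y(r)Y^*}\to0$ for each $r$, and this difference is bounded by $2$. Integrating in $r$ and using \eqref{eq-kms}, we get
\[
\int f(\omega)(1-e^{-\omega})\dd m_Y\longrightarrow0\qquad\text{for all }f\in C_c^\infty(\R).
\]
Since $\int\omega^2\dd m_Y\le4(\log C)^2$, the mass of $m_Y$ outside any neighbourhood of $0$ tends to zero. Hence $\|Y(r)-Y\|_\sigma\to0$ for every $r$. This is a finite-size form of the invariance of central elements under the modular group of a KMS state \cite{BR}.

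\smallskip
\emph{The measure.} The functions $\av{Z^u(s,s')Z^v(t,t')}$ are uniformly bounded and uniformly Lipschitz, by Lemma \ref{lem-reg}. We pass to a subsequence along which they converge. They are the scalar products of $Z^u(s',s)$ and $Z^v(t,t')$, so by stationarity the limits have the form $w^{uv}(s'-s,t'-t)$.

After exchanges, $w^{00}(s'-s,t'-t)$ is the limit of the averaged scalar product of $a_p^*(s)a_q^*(t)$ and $a_p^*(s')a_q^*(t')$. So $w^{00}$ is positive definite. The same holds for each $w^{uv}$: replace $a_p^*(s)$ by $a_p(-s)$ when $u=1$, and similarly for $q$ when $v=1$. By Bochner's theorem,
\[
w^{uv}(s,t)=\int e^{is\omega+it\omega'}\dd M^{uv}
\]
for positive measures $M^{uv}$. Exchanges also give $w^{uv}(s,t)=w^{vu}(t,s)$. Let $M=\sum_{u,v}M^{uv}$ and $z(s)=Z^0(0,s)+Z^1(0,s)$. As $z(0)=1$, the measure $M$ is a symmetric probability measure. Its marginal $m$ has Fourier transform $\lim\av{z(s)}$, so that $m_k\to m$.

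Apply the last identity of \eqref{eq-kms} to $Y=a_p^*$, to $f\in C_c^\infty(\R)$, and to $U=a_pa_qa_q^*(t)$ or $U=a_pa_q^*(t)a_q$. In the limit,
\[
\int f(\omega)e^{it\omega'}\dd M^{1v}=\int f(\omega)e^{-\omega}e^{it\omega'}\dd M^{0v}.
\]
Thus $M^{1v}=e^{-\omega}M^{0v}$, and by symmetry $M^{u1}=e^{-\omega'}M^{u0}$. Since $e^{-\omega}=y/(1-y)$, each $M^{uv}$ is the corresponding measure $\theta\theta'M$. This proves 1.

\smallskip
\emph{Positivity.} For $g(\omega)=\sum_l\xi_le^{it_l\omega}$, put $Y=\sum_l\xi_lz(t_l)$. Then
\[
\int\overline{g(\omega)}g(\omega')\dd M=\lim\av{Y^*Y}\ge\lim|\av Y|^2=\Big|\int g\dd m\Big|^2 .
\]
Both sides are continuous on $L^2(m)$, in which trigonometric polynomials are dense. This proves 2.
\end{proof}

\section{The entropy inequality}

In subsection \ref{subsec-pos} we compare the two forms $\Gamma_\sigma(H_{pq})$ and $\Gamma_\sigma([X_{pq},\sigma])$ for a clustering sequence, and find that the first is asymptotically the larger. In \ref{subsec-var} we show that minimizers satisfy the opposite inequality. The case of equality then determines their entropy in \ref{subsec-main}.

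\subsection{Positivity and the case of equality}
\label{subsec-pos}

Fix $0<\alpha<\beta<1$. For a state $\sigma_k$ with $k$ distinguished modes, define $H_{pq}$ by \eqref{eq-H} and put
\begin{equation}
\mathcal R_k=\E\big(\Gamma_{\sigma_k}(H_{pq})-\Gamma_{\sigma_k}([X_{pq},\sigma_k])\big).
\label{eq-R}
\end{equation}
Let $\bar y_k$ and $P_k$ denote the first and the second quantity in \eqref{eq-moments}. Let $e(y)=(1-2y)\log\frac{1-y}y$, and let $\ell$ be the affine function which agrees with $e$ at $\alpha$ and $\beta$.

\begin{proposition}
\label{prop-rigid}
If $(\sigma_k)$ is clustering, then $\liminf\mathcal R_k\ge0$. If moreover $\mathcal R_k\to0$, then $P_k-\ell(\bar y_k)\to0$.
\end{proposition}

\begin{proof}
It suffices to prove both statements along subsequences as in Proposition \ref{prop-wick}. Write $X=X_{pq}$ and $\sigma=\sigma_k$, and introduce the functions
\begin{gather*}
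A=\frac{(\beta-y)(y'-\alpha)}\eta,\qquad B=\frac{(y-\alpha)(\beta-y')}\eta,\\
G=\frac{y'-y}{\omega-\omega'}=\sqrt{y(1-y)y'(1-y')}\;\frac{\sinh((\omega-\omega')/2)}{(\omega-\omega')/2}.
\end{gather*}
Note that $A-B=y'-y$. Also $1/G\le4\cosh(\omega/2)\cosh(\omega'/2)$, which is $M$-integrable by \eqref{eq-expmom}.

\smallskip
\emph{The commutator.} By the Wick rule,
\[
\E\big(\av{X^*X(t)}-\av{X(t)X^*}\big)\longrightarrow\int e^{it(\omega-\omega')}\big((1-y)y'-y(1-y')\big)\dd M .
\]
The second derivative of the left-hand side is bounded by $2\|[K,X]\|^2\le8(\log C)^2$. So the first derivatives at $t=0$ converge as well, and \eqref{eq-comm} gives
\begin{equation}
\E\,\Gamma_\sigma([X,\sigma])\longrightarrow\int(\omega-\omega')(y'-y)\dd M=\int\frac{(A-B)^2}G\dd M .
\label{eq-dist}
\end{equation}

\smallskip
\emph{The anticommutator.} Let $f\in C_c^\infty(\R^2)$ be real. We use \eqref{eq-dual} with
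\[
Z=\sum_{\omega,\omega'}f(\omega,\omega')(a_p^*)_\omega(a_q)_{-\omega'}=\iint\check f(s,t)\,a_p^*(s)a_q(-t)\dd s\dd t .
\]
The function $\check f$ is integrable, so the Wick rule can be applied under the integral sign. It gives
\begin{align*}
\E\Tr(Z^*X\sigma)&\to\int f\,(1-y)y'\dd M,&
\E\Tr(Z^*\sigma X)&\to\int f\,y(1-y')\dd M,\\
\E\Tr(Z^*a_p^*\sigma a_q)&\to\int f\,(1-y)(1-y')\dd M,&
\E\Tr(Z^*a_q\sigma a_p^*)&\to-\int f\,yy'\dd M .
\end{align*}
Inserting these limits in \eqref{eq-H}, we find $\E\Tr(Z^*H_{pq})\to\int f(A+B)\dd M$. Next, $\int_0^1\sigma^rZ\sigma^{-r}\dd r$ has the same form as $Z$, with $f$ multiplied by $\int_0^1e^{-r(\omega-\omega')}\dd r$. The product of this factor with $(1-y)y'$ is $G$. Therefore
\[
\liminf\E\,\Gamma_\sigma(H_{pq})\ge\int\big(2f(A+B)-f^2G\big)\dd M .
\]
Take $f=\chi(A+B)/G$, where the cutoff $\chi$ increases to $1$. Together with \eqref{eq-dist}, this yields
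\begin{equation}
\liminf\mathcal R_k\ge\int\frac{(A+B)^2-(A-B)^2}G\dd M=4\int\frac{AB}G\dd M .
\label{eq-AB}
\end{equation}

\smallskip
\emph{Factorization.} The product $AB$ separates the two variables. Put
\[
g_t(\omega)=\frac{(\beta-y)(y-\alpha)}{\sqrt{y(1-y)}}\,e^{it\omega}.
\]
One has $|g_t|\le2\cosh(\omega/2)$, so $g_t\in L^2(m)$. We use the classical Fourier integral
\[
\frac{\Omega/2}{\sinh(\Omega/2)}=\int_\R\varpi(t)e^{it\Omega}\dd t,\qquad\varpi(t)=\frac{\pi}{2\cosh^2(\pi t)}>0,
\]
whose kernel is familiar from the theory of trace inequalities \cite{SBT}. By Fubini's theorem and point 2 of Proposition \ref{prop-wick},
\[
\eta^2\int\frac{AB}G\dd M=\int\varpi(t)\int\overline{g_t(\omega)}g_t(\omega')\dd M\dd t\ \ge\ \int\varpi(t)\Big|\int g_t\dd m\Big|^2\dd t .
\]
With \eqref{eq-AB}, this proves the first statement.

If $\mathcal R_k\to0$, the finite signed measure $g_0m$ has vanishing Fourier transform. So $m$ is carried by the two points where $y\in\{\alpha,\beta\}$. By \eqref{eq-moments} and \eqref{eq-expmom},
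\[
P_k\longrightarrow\int e(y)\dd m=\int\ell(y)\dd m=\lim\ell(\bar y_k).\qedhere
\]
\end{proof}

\subsection{Second variation}
\label{subsec-var}

Let $\Phi$ be an attenuator on $\A_n$ with $\alpha_j<\beta_j$ for all $j$. Put $\Phi_\tau=T_\tau\Phi$ and, with the notation \eqref{eq-param},
\[
V_\tau=\sum_j\big(h(\alpha_j(\tau))(1-N_j)+h(\beta_j(\tau))N_j\big).
\]
We keep the symbols $\Phi_\tau$ and $V_\tau$ for the corresponding objects on $k$ copies of the system, that is, on $\A_{kn}$. Fix $\varepsilon>0$, and let $w(\tau)=\varepsilon^{-1}e^{-(\tau-\varepsilon)/\varepsilon}$, a probability density on $[\varepsilon,\infty)$. For an even state $\rho$ on $\A_{kn}$, define
\[
\cE_k(\rho)=\int_\varepsilon^\infty w(\tau)\big(S(\Phi_\tau\rho)-\Tr\rho V_\tau\big)\dd\tau .
\]
This functional is concave. Its minimum is thus attained at a pure state $\rho_k=\psi\psi^*$, with $\psi$ of definite parity. Put $\sigma_{k,\tau}=\Phi_\tau\rho_k$.

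For each $j$, take the $k$ copies of the mode $j$ as distinguished modes, and $(\alpha_j(\tau),\beta_j(\tau))$ as parameters. We denote by $\mathcal R_k^j(\tau)$, $P_k^j(\tau)$, $\bar y_k^j(\tau)$ and $\ell_\tau^j$ the objects of subsection \ref{subsec-pos} associated with $\sigma_{k,\tau}$.

\begin{lemma}
\label{lem-var}
For every $j$ and $k$, one has $\displaystyle\int_\varepsilon^\infty w(\tau)\,\mathcal R_k^j(\tau)\dd\tau\le4/k$.
\end{lemma}

\begin{proof}
For fixed $k$, the outputs of $\Phi_\tau$ are bounded below by a positive constant, uniformly for $\tau\ge\varepsilon$. So $\cE_k$ is a smooth function on the unit sphere of the parity sector of $\psi$, and $\psi$ is a critical point. Let $\varphi\perp\psi$ be a vector in this sector, and let $\rho$ be the projection on $\psi+s\varphi$. Then
\[
\rho=\rho_k+s(\varphi\psi^*+\psi\varphi^*)+s^2(\varphi\varphi^*-\|\varphi\|^2\rho_k)+O(s^3).
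\]
By \eqref{eq-taylor}, the coefficient of $s^2$ in $\cE_k(\rho)$ is
\[
\mathcal Q(\varphi)=\mathcal Q_0(\varphi)-\frac12\int w(\tau)\,\Gamma_{\sigma_{k,\tau}}\big(\Phi_\tau(\varphi\psi^*+\psi\varphi^*)\big)\dd\tau ,
\]
where $\mathcal Q_0(\varphi)$ is a linear function of $\varphi\varphi^*-\|\varphi\|^2\rho_k$. In particular $\mathcal Q_0(i\varphi)=\mathcal Q_0(\varphi)$. By minimality, $\mathcal Q\ge0$.

Let $p\ne q$ be two copies of the mode $j$. Let $X$ be the real or the imaginary part of $X_{pq}$, and put $\xi=\Tr\rho_kX$ and $\varphi=(X-\xi)\psi$. By Corollary \ref{cor-hop}, conjugation by $e^{isX}$ commutes with $\Phi_\tau$ on even states. It also fixes $V_\tau$. So $\cE_k$ is constant along the curve $e^{is(X-\xi)}\psi$, whose tangent vector is $i\varphi$. The Hessian at a critical point does not depend on the parametrization, hence $\mathcal Q(i\varphi)=0\le\mathcal Q(\varphi)$. This inequality reads
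\[
\int w\,\Gamma_{\sigma_{k,\tau}}\big(\Phi_\tau\{X,\rho_k\}-2\xi\sigma_{k,\tau}\big)\dd\tau\le\int w\,\Gamma_{\sigma_{k,\tau}}\big([X,\sigma_{k,\tau}]\big)\dd\tau .
\]
Add the inequalities for the real and the imaginary part, and use \eqref{eq-center} and Corollary \ref{cor-hop}. With $\gamma_{pq}=\Tr\rho_kX_{pq}$, we obtain
\[
\int w\,\Big(\Gamma_{\sigma_{k,\tau}}(H_{pq})-\Gamma_{\sigma_{k,\tau}}([X_{pq},\sigma_{k,\tau}])\Big)\dd\tau\le4|\gamma_{pq}|^2 .
\]
The $k\times k$ matrix $\gamma=(\Tr\rho_ka_p^*a_q)$ satisfies $0\le\gamma\le1$. Hence $\sum_{p,q}|\gamma_{pq}|^2\le k$, and the lemma follows.
\end{proof}

\subsection{The main theorem}
\label{subsec-main}

\begin{theorem}
\label{thm-main}
Let $\Phi$ be an attenuator on $\A_n$ with parameters $(\alpha_j,\beta_j)$. For every even state $\rho$, with $x_j=\Tr\rho N_j$,
\begin{equation}
S(\Phi\rho)\ \ge\ \sum_{j=1}^n\big((1-x_j)h(\alpha_j)+x_jh(\beta_j)\big).
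\label{eq-main}
\end{equation}
Equality holds for number states.
\end{theorem}

\begin{proof}
The output of a number state is a product of diagonal one-mode states, which gives the last statement. By continuity, we may assume that $\alpha_j<\beta_j$ for all $j$. We use the notation of subsection \ref{subsec-var}, and we put $L(\tau)=\log\coth(\tau/2)$. This function is bounded and integrable on $[\varepsilon,\infty)$.

\smallskip
\emph{The minimizers are in the case of equality.} Apply Corollary \ref{cor-cluster} to the states $\Phi\rho_k$, for each $j$ in turn. We get a subsequence along which $(\sigma_{k,\tau})_k$ is clustering, for every $j$ and almost every $\tau$. Proposition \ref{prop-rigid} gives $\liminf_k\mathcal R_k^j(\tau)\ge0$ for these $\tau$. By \eqref{eq-comm} and Lemma \ref{lem-reg}, we also have $\mathcal R_k^j(\tau)\ge-4L(\tau)$. So the negative part of $\mathcal R_k^j$ tends to zero in $L^1(w\dd\tau)$, by dominated convergence. By Lemma \ref{lem-var}, the same holds for its positive part.

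Along a further subsequence, $\mathcal R_k^j(\tau)\to0$ for all $j$ and almost every $\tau\ge\varepsilon$. Proposition \ref{prop-rigid} now yields
\begin{equation}
P_k^j(\tau)-\ell_\tau^j\big(\bar y_k^j(\tau)\big)\longrightarrow0 .
\label{eq-prod}
\end{equation}

\smallskip
\emph{Their entropy.} Let $D_k(\tau)=k^{-1}\big(S(\sigma_{k,\tau})-\Tr\rho_kV_\tau\big)$. As $\tau\to\infty$, the state $\sigma_{k,\tau}$ becomes maximally mixed and all parameters tend to $\frac12$, so $D_k(\tau)\to0$. By \eqref{eq-heat},
\[
\frac1k\,\partial_\tau S(\sigma_{k,\tau})=\frac1{2k}\sum_c\av{c[K,c]}=\sum_jP_k^j(\tau).
\]
Let $\bar x$ be the mean occupation of the copies of the mode $j$ in the state $\rho_k$. Then $\bar y_k^j(\tau)=(1-\bar x)\alpha_j(\tau)+\bar x\beta_j(\tau)$. Moreover $\partial_\tau h(\alpha_j(\tau))=e(\alpha_j(\tau))$, and likewise for $\beta_j$. It follows that
\[
D_k'(\tau)=\sum_j\Big(P_k^j(\tau)-\ell_\tau^j\big(\bar y_k^j(\tau)\big)\Big).
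\]
Each of the two terms in the bracket is bounded in absolute value by $L(\tau)$. By \eqref{eq-prod} and dominated convergence, $D_k\to0$ uniformly on $[\varepsilon,\infty)$. Hence $k^{-1}\cE_k(\rho_k)\to0$ along our subsequence.

\smallskip
\emph{Return to one copy.} For any even state $\rho$ on $\A_n$,
\[
\cE_1(\rho)=\frac1k\,\cE_k(\rho^{\otimes k})\ge\frac1k\,\cE_k(\rho_k)\longrightarrow0 .
\]
So $\cE_1(\rho)\ge0$ for every $\varepsilon>0$. As $\varepsilon\to0$, the density $w$ concentrates at $\tau=0$, and we obtain \eqref{eq-main}.
\end{proof}

\section{Applications}

We first compute the capacity of attenuators in subsection \ref{subsec-cap}. In \ref{subsec-bravyi} we reduce Bravyi's channels to attenuators by doubling. In \ref{subsec-rdm} we apply the theorem to the pure loss channel and to states with a fixed number of particles.

\subsection{Classical capacity}
\label{subsec-cap}

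The classical capacity is the largest asymptotic rate of reliable communication over $\Phi^{\otimes k}$. Codewords are even states, which may be entangled across the $k$ uses, and the decoding measurement is arbitrary. Put
\[
I_j(x)=h\big((1-x)\alpha_j+x\beta_j\big)-(1-x)h(\alpha_j)-xh(\beta_j).
\]
This is the mutual information of the classical binary channel which outputs $1$ with probability $\alpha_j$ on input $0$, and with probability $\beta_j$ on input $1$.

\begin{corollary}
\label{cor-cap}
The minimum output entropy of an attenuator over even states is
\[
\sum_j\min\big(h(\alpha_j),h(\beta_j)\big).
\]
It is attained at the vacuum if all environment occupations satisfy $\nu_j\le\frac12$. The classical capacity is $\sum_j\max_{x\in[0,1]}I_j(x)$, and it is achieved by codes made of number states.
\end{corollary}

\begin{proof}
The formula for the minimum is immediate from Theorem \ref{thm-main}. If $\nu_j\le\frac12$, then $\alpha_j\le\min(\beta_j,1-\beta_j)$, so that $h(\alpha_j)\le h(\beta_j)$.

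Consider an ensemble of even states on $k$ copies. Let $x_{j,p}$ be the mean occupation of the $p$-th copy of the mode $j$ in the average state. Dephasing in the number basis and subadditivity of the Shannon entropy bound the entropy of the average output by $\sum_{j,p}h((1-x_{j,p})\alpha_j+x_{j,p}\beta_j)$. The right-hand side of \eqref{eq-main} is affine in the state, so the Holevo quantity of the outputs is at most $\sum_{j,p}I_j(x_{j,p})$. Holevo's bound \cite{Holevo} and Fano's inequality give the upper bound on the capacity. Conversely, $\Phi$ acts on number states as the product of the binary channels, and Shannon's coding theorem applies.
\end{proof}

For instance, one mode with pure loss ($\alpha=0$, $\beta=\eta\in(0,1)$) has the capacity of the classical Z-channel, namely $\log\big(1+\eta(1-\eta)^{(1-\eta)/\eta}\big)$.

\begin{remark}
The even part of a state is the average of this state and of its conjugate by the parity operator. Passing to it raises the output entropy by at most $\log2$, whatever the number of modes. So the capacity does not change if codewords which are not even are allowed.
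\end{remark}

\subsection{Fermionic product channels}
\label{subsec-bravyi}

Let $c_{2j-1},c_{2j}$ be the Majorana operators of the mode $j$, and let $1\ge b_1\ge\dots\ge b_{2n}\ge0$. The product channel of \cite{Bravyi} is
\[
\Psi_b(c_{i_1}\cdots c_{i_r})=b_{i_1}\cdots b_{i_r}\,c_{i_1}\cdots c_{i_r}\qquad(i_1<\dots<i_r).
\]
Write $\tilde h(x)=h(\frac{1+x}2)$. On even states, the conjectured minimum of the output entropy is the value at the vacuum,
\[
S_{\mathrm G}(b)=\sum_{j=1}^n\tilde h(b_{2j-1}b_{2j}).
\]

\begin{corollary}
Let $S_\infty(b)=\frac12\sum_{i=1}^{2n}\tilde h(b_i^2)$, and let $S_{\min}$ denote the minimum output entropy over even states.
\begin{enumerate}
\item One has $S_{\min}(\Psi_b^{\otimes k})\ge kS_\infty(b)$ for all $k$, with equality for even $k$.
\item The classical capacity of $\Psi_b$ is $n\log2-S_\infty(b)$.
\item If $b_{2j-1}=b_{2j}$ for all $j$, then $S_{\min}(\Psi_b)=S_{\mathrm G}(b)$. In general,
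\[
S_{\mathrm G}(b)-\tfrac12\log2\ \le\ S_{\min}(\Psi_b)\ \le\ S_{\mathrm G}(b).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In two copies of the system, regard the two copies of $c_i$ as the Majorana operators of one mode. This does not change the grading. The channel $\Psi_b\otimes\Psi_b$ becomes the attenuator on $2n$ modes with parameters $\frac12(1\mp b_i^2)$. By Corollary \ref{cor-cap}, its $k$-th tensor power has minimum output entropy $2kS_\infty(b)$, and its capacity is $2n\log2-2S_\infty(b)$. This gives 2 and the equality in 1. The inequality in 1 follows by using inputs of the form $\rho\otimes\rho$.

For 3, we have $S_\infty(b)\le S_{\min}(\Psi_b)\le S_{\mathrm G}(b)$, and the two bounds agree when the coefficients are paired. In general, since $\tilde h$ is decreasing and the $b_i$ are ordered,
\[
S_{\mathrm G}(b)-S_\infty(b)\le\frac12\sum_j\big(\tilde h(b_{2j}^2)-\tilde h(b_{2j-1}^2)\big)\le\frac12\log2 .\qedhere
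\]
\end{proof}

When all the coefficients are equal to $b$, the minimum is $n\,\tilde h(b^2)$. Its deficit is $\frac n2b^4+O(nb^8)$, in agreement with the conjecture recalled in the introduction.

\subsection{Reduced density matrices}
\label{subsec-rdm}

Let $\psi$ be a unit vector in $\bigwedge^N\mathbb C^n$, and let $\gamma_r$ be its $r$-particle reduced density matrix, normalized to have trace one. For a Slater determinant, $S(\gamma_r)=\log\binom Nr$. Carlen, Lieb and Reuvers \cite{CLR} conjectured that this is the minimum when $r=2$, and Christiansen \cite{Christiansen} proved this up to an additive constant. Theorem \ref{thm-main} gives the sharp inequality on average over $r$, and a constant which is uniform in $r$.

\begin{corollary}
For $\eta\in[0,1]$ and $\pi_r=\binom Nr\eta^r(1-\eta)^{N-r}$, one has
\[
\sum_{r=0}^N\pi_r\Big(S(\gamma_r)-\log\binom Nr\Big)\ge0 .
\]
Moreover $S(\gamma_r)\ge\log\binom Nr-1$ for all $0\le r\le N$.
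\end{corollary}

\begin{proof}
The attenuator with parameters $(0,\eta)$ on every mode keeps each particle independently with probability $\eta$. It maps $\psi\psi^*$ to $\bigoplus_r\pi_r\gamma_r$. Let $\mathsf H(\pi)$ be the Shannon entropy of $\pi$. Theorem \ref{thm-main} gives
\[
\mathsf H(\pi)+\sum_r\pi_rS(\gamma_r)\ge Nh(\eta)=\mathsf H(\pi)+\sum_r\pi_r\log\binom Nr ,
\]
which is the first statement.

The sequence $S(\gamma_r)$ is concave, by strong subadditivity \cite{LR} applied in $(\mathbb C^n)^{\otimes N}$. Take $\eta=r/N$. Then Jensen's inequality gives
\[
S(\gamma_r)\ge Nh(r/N)-\mathsf H(\pi)=\log\binom Nr-\log\pi_r-\mathsf H(\pi).
\]
Every log-concave probability distribution $\pi$ on the integers satisfies $\mathsf H(\pi)\le1-\log\max_s\pi_s$ \cite{MT}. This applies to the binomial distribution and proves the second statement.
\end{proof}

\section{Conclusion}

We started in section 2 from the action of the Heisenberg superalgebra on the deformed algebra of an odd superspace. It expresses the variations of the output of an attenuator in terms of the output itself. In section 3 we showed that noise decouples the modular orbits of two typical odd generators, whatever the input state.

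\medskip

In section 4, these two facts turned the second variation of the entropy into a positive definite form. Its vanishing forces a minimizer to have, asymptotically, the modular frequencies of the output of a number state. Tensor powers then removed the error terms. This gave the minimum output entropy and the classical capacity of all fermionic attenuators, and in section 5 the classical capacity of all fermionic product channels.

\medskip

The method works with many copies, where equal coefficients can always be paired. It therefore does not give the exact minimum output entropy of a single use of a product channel with unpaired coefficients, nor the exact minimum over inputs which are not even. These parts of Bravyi's conjecture are not settled here, although they have no effect on the capacity.

\begin{thebibliography}{99}\small

\bibitem{BM} S. Beigi and H. Mehrabi, \emph{From qubit tensorization to Gaussian optimizers in bosonic systems}, arXiv:2610.28902.

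\bibitem{BGT} P. Bieliavsky, A. de Goursac and G. Tuynman, \emph{Deformation quantization for Heisenberg supergroup}, J. Funct. Anal. 263 (2012) 549--603.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, second edition, Springer, 1997.

\bibitem{Bravyi} S. Bravyi, \emph{Classical capacity of fermionic product channels}, arXiv:quant-ph/0507282.

\bibitem{Lagr} S. Bravyi, \emph{Lagrangian representation for fermionic linear optics}, Quantum Inf. Comput. 5 (2005) 216--238.

\bibitem{CL} E. A. Carlen and E. H. Lieb, \emph{Optimal hypercontractivity for Fermi fields and related non-commutative integration inequalities}, Commun. Math. Phys. 155 (1993) 27--46.

\bibitem{CLR} E. A. Carlen, E. H. Lieb and R. Reuvers, \emph{Entropy and entanglement bounds for reduced density matrices of fermionic states}, Commun. Math. Phys. 344 (2016) 655--671.

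\bibitem{CM} E. A. Carlen and J. Maas, \emph{An analog of the 2-Wasserstein metric in non-commutative probability under which the fermionic Fokker--Planck equation is gradient flow for the entropy}, Commun. Math. Phys. 331 (2014) 887--926.

\bibitem{Christiansen} M. R. Christiansen, \emph{Hilbert--Schmidt estimates for fermionic 2-body operators}, Commun. Math. Phys. 405 (2024).

\bibitem{GA} Y. Gao and G. Adesso, \emph{Entanglement cost and classical capacity of multimode Gaussian states and channels}, arXiv:2611.22915.

\bibitem{GGCH} V. Giovannetti, R. Garc\'ia-Patr\'on, N. J. Cerf and A. S. Holevo, \emph{Ultimate classical communication rates of quantum optical channels}, Nature Photonics 8 (2014) 796--800.

\bibitem{GHG} V. Giovannetti, A. S. Holevo and R. Garc\'ia-Patr\'on, \emph{A solution of Gaussian optimizer conjecture for quantum channels}, Commun. Math. Phys. 334 (2015) 1553--1571.

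\bibitem{GG} E. Greplov\'a and G. Giedke, \emph{Degradability of fermionic Gaussian channels}, Phys. Rev. Lett. 121 (2018) 200501.

\bibitem{Holevo} A. S. Holevo, \emph{Bounds for the quantity of information transmitted by a quantum communication channel}, Probl. Inf. Transm. 9 (1973) 177--183.

\bibitem{LR} E. H. Lieb and M. B. Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. 14 (1973) 1938--1941.

\bibitem{MT} J. Melbourne and T. Tkocz, \emph{Reversal of R\'enyi entropy inequalities under log-concavity}, IEEE Trans. Inf. Theory 67 (2021) 45--51.

\bibitem{Montanari} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008) 385--403.

\bibitem{EPNI} OpenAI, \emph{The entropy photon-number inequality}, preprint, 2026.

\bibitem{PW} W. Pusz and S. L. Woronowicz, \emph{Functional calculus for sesquilinear forms and the purification map}, Rep. Math. Phys. 8 (1975) 159--170.

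\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel, \emph{Multivariate trace inequalities}, Commun. Math. Phys. 352 (2017) 37--58.

\end{thebibliography}

\end{document}
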